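\documentclass[twoside,10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,indentfirst}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf A short proof of global solvability for symmetric compressible flows with temperature dependent viscosity}
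\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherically and cylindrically symmetric flows of a viscous, heat-conducting ideal gas in a bounded annulus, with transport coefficients that are general smooth functions of the temperature. Wan and Wang [J. Differential Equations 262 (2017), 5939--5977] proved that large data give rise to global, exponentially decaying $H^3$ solutions when the adiabatic exponent $\gamma$ is close to $1$. We give a short, self-contained proof of their theorem. Freezing the viscosity in the estimate for the specific volume closes the argument with three energy inequalities at the $H^1$ level, and the $H^3$ regularity follows from the estimate that gives uniqueness. As a by-product, the admissible range of $\gamma$ depends only on $H^1$ and pointwise bounds for the data, and the decay rate is at least a constant multiple of $\gamma-1$.
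\end{abstract}

\section{Introduction}

The density $\rho$, velocity $\bm u$ and temperature $\theta$ of a viscous, heat-conducting gas in $\Omega\subset\mathbb{R}^d$ obey the Navier--Stokes system
\begin{equation}\label{NS}
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho\bm u)=0,\\
&\partial_t(\rho\bm u)+\operatorname{div}(\rho\bm u\otimes\bm u)+\nabla P=\operatorname{div}\mathbb S,\\
&\partial_t(\rho E)+\operatorname{div}\big((\rho E+P)\bm u\big)=\operatorname{div}(\kappa\nabla\theta+\mathbb S\bm u),
\end{aligned}
\end{equation}
where $\mathbb S=\mu(\nabla\bm u+\nabla\bm u^{\mathsf T})+\lambda\operatorname{div}\bm u\,\mathbb I$. We take the gas to be ideal and polytropic, so that
\[
P=R\rho\theta,\qquad E=c_v\theta+\tfrac12|\bm u|^2,\qquad c_v=\frac{R}{\gamma-1},
\]
with constants $R>0$ and $\gamma>1$. Kinetic theory predicts transport coefficients that vary with the temperature \cite{CC}, and we assume only that
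\begin{equation}\label{transport}
\mu,\lambda,\kappa\in C^3(0,\infty),\qquad \mu(\theta),\ \kappa(\theta),\ 2\mu(\theta)+d\lambda(\theta)>0\quad\text{for }\theta>0.
\end{equation}
In particular $\nu:=2\mu+\lambda>0$. The domain is an annulus $\{a<r<b\}$ with $0<a<b<\infty$, whose walls are no-slip and thermally insulated.

For constant coefficients, the large-data theory goes back to Kazhikhov and Shelukhin \cite{KS} in one dimension; see Jiang \cite{J} and Frid and Shelukhin \cite{FS} for spherical and cylindrical symmetry. For temperature dependent viscosity, the large-data results related to ours involve a small parameter. One choice is $\gamma-1$, in the spirit of Nishida and Smoller \cite{NS}. Liu, Yang, Zhao and Zou \cite{LYZZ} treated the one-dimensional Cauchy problem in this regime, and Wan and Wang \cite{WW} treated symmetric flows in an annulus. Both papers work in $H^3$. Wan, Wang and Zhao \cite{WWZ} later obtained a result of the same type for reacting mixtures, under hypotheses on the $H^2$ norm of the data. Another choice is the exponent $\alpha$ in a viscosity law containing the factor $\theta^\alpha$; see Wang and Zhao \cite{WZ}. For such power laws in one dimension, H.~Wang and R.~Zhang \cite{WZh1,WZh2} have recently reached $H^1$ data.

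The purpose of this paper is to give a short proof of the main theorem of \cite{WW}. We start from the Lagrangian formulation used there. Let $x\in\I:=(0,1)$ be the mass coordinate, $\tau=1/\rho$ the specific volume, and $u,v,w$ the radial, angular and axial velocities. For spherical symmetry $m=d-1\ge0$, and $v,w$ and their equations are to be deleted throughout. For cylindrical symmetry $d=3$ and $m=1$. With $P=R\theta/\tau$, the system \eqref{NS} becomes
\begin{subequations}\label{cns}
\begin{align}
&\tau_t=(r^mu)_x,\label{cns.a}\\
&u_t-\frac{v^2}{r}+r^mP_x=r^m\Big[\frac{\nu\tau_t}{\tau}\Big]_x-2mr^{m-1}u\mu_x,\label{cns.b}\\
&v_t+\frac{uv}{r}=\frac1r\Big[\frac{\mu r^4(v/r)_x}{\tau}\Big]_x,\label{cns.c}\\
&w_t=\Big[\frac{\mu r^2w_x}{\tau}\Big]_x,\label{cns.d}\\
&c_v\theta_t+P\tau_t=\Big[\frac{\kappa r^{2m}\theta_x}{\tau}\Big]_x+\Q,\label{cns.e}
\end{align}
\end{subequations}
where
\[
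\Q=\frac{\nu\tau_t^2}{\tau}-2m\mu(r^{m-1}u^2)_x+\frac{\mu}{\tau}\big[r^4(v/r)_x^2+r^2w_x^2\big].
\]
The initial and boundary conditions are
\begin{equation}\label{ibc}
(\tau,u,v,w,\theta)|_{t=0}=(\tau_0,u_0,v_0,w_0,\theta_0),\qquad (u,v,w,\theta_x)|_{x=0,1}=0,
\end{equation}
and the radius is given by
\begin{equation}\label{r}
r^{m+1}=a^{m+1}+(m+1)\int_0^x\tau\,\mathrm{d}y,\qquad\text{so that}\qquad r_x=r^{-m}\tau,\quad r_t=u.
\end{equation}
Expanding \eqref{cns.c}, \eqref{cns.d} and $\Q$ by means of \eqref{r} gives the form printed in \cite{WW}.

We call $H^3$ data \emph{compatible} if the following vanish at $x=0,1$: the functions $u_0,v_0,w_0,\theta_{0x}$, and the initial values of $u_t,v_t,w_t$ computed from \eqref{cns}. These conditions are necessary for a solution to be continuous in $H^3$ up to $t=0$.

\begin{theorem}\label{thm}
Assume \eqref{transport}, and let $\Pi_0,V_0>0$. There are positive constants $\epsilon_0$, $C_1$, $C$, $c$, depending only on $\Pi_0$, $V_0$ and the fixed quantities $a,m,R,\mu,\lambda,\kappa$, with the following property. Let $0<\gamma-1\le\epsilon_0$, and let $(\tau_0,u_0,v_0,w_0,\theta_0)\in H^3(\I)$ be compatible data with
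\begin{equation}\label{data}
\big\|\big(\tau_0,u_0,v_0,w_0,\sqrt{c_v}(\theta_0-1)\big)\big\|_{H^1(\I)}\le\Pi_0,\qquad V_0^{-1}\le\tau_0\le V_0,\qquad\theta_0\ge V_0^{-1}.
\end{equation}
Then \eqref{cns}--\eqref{r} has a unique global solution $(\tau,u,v,w,\theta)\in C([0,\infty);H^3(\I))$. It satisfies
\begin{equation}\label{bounds}
C_1^{-1}\le\tau\le C_1,\qquad\tfrac12\le\theta\le2\qquad\text{on }[0,\infty)\times[0,1],
\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{decay}
\|(\tau-\bar\tau,u,v,w,\theta-\bar\theta)(t)\|_{H^1(\I)}+\|r(t)-\bar r\|_{H^2(\I)}\le C\mathrm{e}^{-c(\gamma-1)t},
\end{equation}
where
\[
\bar\tau=\int_\I\tau_0,\qquad\bar\theta=\int_\I\Big[\theta_0+\frac{u_0^2+v_0^2+w_0^2}{2c_v}\Big],\qquad\bar r=\big[a^{m+1}+(m+1)\bar\tau x\big]^{\frac1{m+1}}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{WW}. That theorem requires, in addition, that $\Pi_0$ bound $\|(\tau_0,u_0,v_0,w_0)\|_{H^3}$ and $\|\theta_{0xx}\|_{H^1}$, and it states \eqref{decay} with unspecified $\gamma$-dependent constants.
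\end{remark}

Let us explain the idea of the proof. Everything rests on a bound for $g:=\tau_x/\tau$. In \cite{LYZZ,WW} it is derived from the equation for $\nu(\theta)g$, which contains the product $\theta_tg$. In \cite{WW} this product is controlled by a pointwise bound on $\theta_t$, so the estimates close only at third order. The same obstruction is pointed out in \cite{WZh1}, where the momentum equation is divided by the viscosity; this trades $\theta_tg$ for $\theta_tu$. We instead write
\[
\Big[\frac{\nu(\theta)\tau_t}{\tau}\Big]_x=\nu(1)g_t+\Big[\big(\nu(\theta)-\nu(1)\big)\frac{\tau_t}{\tau}\Big]_x .
\]
Since $\theta-1$ is of order $\sqrt{\gamma-1}$ in the algebra $H^1$, the last term is a small force in $L^2$, and no time derivative falls on the viscosity.

The resulting proof differs from that of \cite{WW} in three ways.
\begin{enumerate}
\item The sixteen a priori lemmas there are replaced by three. None of them estimates $\theta_t$ or a third derivative.
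\item The quadratic terms caused by the geometry are bounded directly by the entropy dissipation. This gives a bound on $\|(\ln\tau)_x\|_{L^2}$, and hence both pointwise bounds on $\tau$. We need neither Kanel$'$'s auxiliary function \cite{K} nor a representation formula for $\tau$ as in \cite{KS,WZh1,WZh2}.
\item The $H^3$ regularity plays no role in the global argument. It is recovered at the end by comparing the solution with its own time translates.
\end{enumerate}

The other ingredients are known. The relative entropy is classical, and the multiplier $g$ with its cross term is due to Kanel$'$ \cite{K}. We use both, and combine the energy inequalities into a Lyapunov functional, as in \cite{WW}. The local solution comes from the usual contraction argument for quasilinear parabolic equations (cf.\ \cite{CL}), and the use of time translates is borrowed from nonlinear semigroup theory (cf.\ \cite{B}). All of these steps are proved below.

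Section \ref{sec2} contains the three a priori estimates. Section \ref{sec3} gives the local theory and completes the proof of Theorem \ref{thm}.

\bigbreak
\noindent{\bf Notations.}
We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ for the norms of $L^2(\I)$, $H^k(\I)$ and $L^\infty(\I)$, and $\int$ for the integral over $\I$. Put $U=(u,v,w)$, $z=(U,\theta)$, and
\begin{gather*}
\V=\{z\in H^1:U|_{x=0,1}=0\},\qquad\W=\{z\in\V\cap H^2:\theta_x|_{x=0,1}=0\},\\
E_T=H^1(0,T;L^2)\cap L^2(0,T;\W).
\end{gather*}
Expansion in sines and cosines shows that $E_T\subset C([0,T];\V)$, and that $\ddt\|\xi_x\|^2=-2\int\xi_t\xi_{xx}$ for each component $\xi$ of an element of $E_T$. If $\xi$ is a component of an element of $\W$, then $\xi_x$ has a zero, so
\begin{equation}\label{interp}
\|\xi_x\|_\infty\le\|\xi_{xx}\|,\qquad\|\xi_x\|_\infty^2\le2\|\xi_x\|\|\xi_{xx}\|.
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{cns}--\eqref{r} with $\tau\in H^1(0,T;H^1)$, $z\in E_T$, and $\tau,\theta>0$ on $[0,T]\times[0,1]$. Except in Proposition \ref{local}, the positive constants $C$, $c$, $C_i$ depend only on the quantities listed in Theorem \ref{thm}. In particular they do not depend on $\gamma$ or $T$.

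\section{A priori estimates}\label{sec2}

In this section $(\tau,z)$ is a strong solution on $[0,T]$ whose data satisfy \eqref{data}. Set
\[
\E=\|g\|^2+\|U_x\|^2+c_v\|\theta_x\|^2,\qquad\D=\int\frac{|z_x|^2}{\tau},\qquad\N(T)=\sup_{[0,T]}\E+\int_0^T\|u_{xx}\|^2\,\mathrm{d}t.
\]
For a given $N\ge1$ we assume that
\begin{equation}\label{apriori}
\N(T)\le N\qquad\text{and}\qquad\gamma-1\le\epsilon(N).
\end{equation}
Here $\epsilon(N)\le R$, so that $c_v\ge1$, and $\epsilon(N)$ will be reduced in the proofs of Lemmas \ref{lem1} and \ref{lem2}. Constants that may also depend on $N$ are written $C_N$. The constants $C$, $c$, $C_i$ never depend on $N$.

Multiplying \eqref{cns.b}--\eqref{cns.d} by $u,v,w$ and integrating by parts gives $\ddt\int\frac12|U|^2=\int(P\tau_t-\Q)$. With \eqref{cns.a} and \eqref{cns.e}, this yields the conservation laws
\begin{equation}\label{cons}
\int\tau=\bar\tau,\qquad\int\big(c_v\theta+\tfrac12|U|^2\big)=c_v\bar\theta.
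\end{equation}
Thus $a\le r\le C$, and at each time $\tau$ takes the value $\bar\tau$. From \eqref{cons} and the boundary conditions we get
\begin{equation}\label{poincare}
\Big\|\ln\frac{\tau}{\bar\tau}\Big\|_\infty\le\|g\|,\qquad\|U\|_\infty\le\|U_x\|,\qquad\|\theta-\bar\theta\|_\infty\le\|\theta_x\|+\frac{\|U\|^2}{2c_v}.
\end{equation}
Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{weighted}
\|\xi\|_\infty^2\le\Big(\int|\xi_x|\Big)^2\le\bar\tau\int\frac{\xi_x^2}{\tau}\qquad\text{for }\xi\in H^1_0(\I).
\end{equation}

\subsection{Basic energy estimate}

With $\phi(s)=s-\ln s-1$, define the relative entropy
\[
\HH=\int\Big[R\bar\theta\,\phi\Big(\frac\tau{\bar\tau}\Big)+\frac{|U|^2}2+c_v\bar\theta\,\phi\Big(\frac\theta{\bar\theta}\Big)\Big].
\]

\begin{lemma}\label{lem1}
Under \eqref{apriori} we have $\frac12\le\theta,\bar\theta\le2$ and
\begin{gather}
\|\theta-1\|_1\le C_Nc_v^{-1/2}\le1,\label{small}\\
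\HH'+c\D\le0,\label{I1}\\
\sup_{[0,T]}\|U\|^2+\int_0^T\D\,\mathrm{d}t\le C.\label{basic}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{data}, $|\bar\theta-1|\le Cc_v^{-1/2}$. By \eqref{poincare} and \eqref{apriori}, $\|\theta-\bar\theta\|_\infty+\|\theta_x\|\le C_Nc_v^{-1/2}$. The pointwise bounds and \eqref{small} follow once $\epsilon(N)$ is small.

In view of \eqref{cons}, $\HH=-\bar\theta\int[R\ln(\tau/\bar\tau)+c_v\ln(\theta/\bar\theta)]$. Dividing \eqref{cns.e} by $\theta$ and integrating, we therefore find
\[
\HH'=-\bar\theta\int\Big[\frac{\kappa r^{2m}\theta_x^2}{\tau\theta^2}+\frac\Q\theta\Big].
\]
Put $p=r^mu_x/\tau$ and $q=u/r$. By \eqref{r}, the first two terms of $\Q$ add up to
\[
\tau\big[2\mu(p^2+mq^2)+\lambda(p+mq)^2\big].
\]
Since $(p+mq)^2\le(m+1)(p^2+mq^2)$ and $m+1\le d$, this is at least $\min\{2\mu,2\mu+d\lambda\}\,\tau p^2$. Hence
\[
\Q\ge\frac c\tau\big[u_x^2+(v/r)_x^2+w_x^2\big].
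\]
In the cylindrical case $v_x=r(v/r)_x+\tau v/r^2$, so \eqref{weighted} with $\xi=v/r$ gives $\int v_x^2/\tau\le C\int(v/r)_x^2/\tau$. This proves \eqref{I1}. Finally $\HH(0)\le C$ by \eqref{data}, and integrating \eqref{I1} gives \eqref{basic}.
\end{proof}

\subsection{Pointwise bounds for the specific volume}

Let $\nu_1=\nu(1)$ and $\G=\int\big(\frac12\nu_1g^2-r^{-m}ug\big)$. Then
\begin{equation}\label{Gequiv}
\tfrac14\nu_1\|g\|^2-C\|u\|^2\le\G\le C\big(\|g\|^2+\|u\|^2\big).
\end{equation}

\begin{lemma}\label{lem2}
Under \eqref{apriori} we have $C_1^{-1}\le\tau\le C_1$ and
\begin{gather}
\sup_{[0,T]}\|g\|^2+\int_0^T\|g\|^2\,\mathrm{d}t\le C,\label{gbound}\\
\G'+c\|g\|^2\le C\D+C_Nc_v^{-1}\|u_{xx}\|^2.\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
Since $g_t=(\tau_t/\tau)_x$, $r_t=u$ and $P_x=R(\theta_x-\theta g)/\tau$, equation \eqref{cns.b} can be written as
\begin{equation}\label{frozen}
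\nu_1g_t-(r^{-m}u)_t+\frac{R\theta g}{\tau}=\frac{R\theta_x}{\tau}+\frac{mu^2-v^2}{r^{m+1}}-f,
\end{equation}
where
\[
f=\Big[(\nu-\nu_1)\frac{\tau_t}{\tau}\Big]_x-\frac{2mu\mu_x}{r}.
\]
By \eqref{apriori} and \eqref{poincare}, $\|\tau\|_1+\|1/\tau\|_1\le C_N$. So $\tau_t/\tau=r^mu_x/\tau+mu/r$ has $H^1$ norm at most $C_N\|u_{xx}\|$. As $H^1$ is an algebra, \eqref{small} gives
\begin{equation}\label{force}
\int\tau f^2\le C_N\|\theta-1\|_1^2\|u_{xx}\|^2\le C_Nc_v^{-1}\|u_{xx}\|^2.
\end{equation}

Multiply \eqref{frozen} by $g$ and integrate. Using $-\int r^{-m}ug_t=\int(r^{-m}u)_x\tau_t/\tau$, we obtain
\[
\G'+R\int\frac{\theta g^2}{\tau}=\int\frac{(r^{-m}u)_x(r^mu)_x}{\tau}+\int g\,\frac{mu^2-v^2}{r^{m+1}}+\int g\Big(\frac{R\theta_x}{\tau}-f\Big).
\]
The first term on the right is at most $\D$, because
\[
(r^{-m}u)_x(r^mu)_x=u_x^2-m^2r^{-2m-2}\tau^2u^2\le u_x^2 .
\]
The second is at most $C\|g\|\|U\|_\infty^2\le C\|g\|\D$, by \eqref{weighted}. The third is at most $\frac R4\int g^2/\tau+C\D+C\int\tau f^2$. Since $\theta\ge\frac12$, it follows from \eqref{force} that
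\begin{equation}\label{key}
\G'+\frac R4\int\frac{g^2}{\tau}\le C(1+\|g\|)\D+C_Nc_v^{-1}\|u_{xx}\|^2.
\end{equation}
Reduce $\epsilon(N)$ so that $C_Nc_v^{-1}N\le1$. Integrating \eqref{key} in time and using \eqref{data}, \eqref{apriori}, \eqref{basic} and \eqref{Gequiv}, we get
\[
\sup_{[0,T]}\|g\|^2+\int_0^T\!\!\int\frac{g^2}{\tau}\,\mathrm{d}t\le C+C\sup_{[0,T]}\|g\|.
\]
Hence the left side is at most $C$, and \eqref{poincare} gives $C_1^{-1}\le\tau\le C_1$. Now \eqref{gbound} is immediate, and \eqref{I2} follows from \eqref{key}.
\end{proof}

\subsection{Estimates on first-order derivatives}

\begin{lemma}\label{lem3}
Under \eqref{apriori} we have
\begin{equation}\label{I3}
\ddt\big(\|U_x\|^2+c_v\|\theta_x\|^2\big)+c\|z_{xx}\|^2\le C\big(\|g\|^2+\D\big),
\end{equation}
and $\N(T)\le C_2$ with a constant $C_2$ independent of $N$.
\end{lemma}

\begin{proof}
Expanding the derivatives in \eqref{cns.b}--\eqref{cns.e} gives
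\[
U_t-\frac{r^{2m}}{\tau}\operatorname{diag}(\nu,\mu,\mu)U_{xx}=F_1,\qquad c_v\theta_t-\frac{\kappa r^{2m}}{\tau}\theta_{xx}=F_2.
\]
By the pointwise bounds on $\tau$ and $\theta$, the diffusion coefficients lie in $[c,C]$, and
\begin{align*}
|F_1|&\le C\big[|g|+|\theta_x|+|U|^2+(1+|g|+|\theta_x|)(|U|+|U_x|)\big],\\
|F_2|&\le C\big[(1+|g|+|\theta_x|)|\theta_x|+|U|+|U_x|+|U|^2+|U_x|^2\big].
\end{align*}
We already know that $\|g\|+\|\theta_x\|+\|U\|\le C$, and $\|U\|_\infty\le\|U_x\|_\infty$. Therefore
\[
\|F_1\|\le C\big(\|g\|+\|\theta_x\|+\|U_x\|_\infty\big),\qquad\|F_2\|\le C(1+\|U_x\|)\|z_x\|_\infty.
\]
Multiply the equation for $U$ by $-U_{xx}$ and integrate. By \eqref{interp}, Young's inequality and $\|z_x\|^2\le C_1\D$,
\begin{equation}\label{Ux}
\ddt\|U_x\|^2+c\|U_{xx}\|^2\le C\big(\|g\|^2+\D\big).
\end{equation}
By \eqref{basic} and \eqref{gbound}, the time integral of the right side is at most $C$, so $\|U_x\|\le C$. Multiplying the equation for $\theta$ by $-\theta_{xx}$ then gives
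\[
c_v\ddt\|\theta_x\|^2+c\|\theta_{xx}\|^2\le C\|F_2\|^2\le C\|z_x\|\|z_{xx}\|.
\]
Adding \eqref{Ux} and applying Young's inequality, we obtain \eqref{I3}. Integration of \eqref{I3}, together with \eqref{data}, \eqref{basic} and \eqref{gbound}, yields $\N(T)\le C_2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec3}

\subsection{Global solvability}

We begin with the local theory, which requires no smallness.

\begin{proposition}\label{local}
Assume \eqref{transport} and fix $\gamma>1$.
\begin{enumerate}
\item[\rm(i)] If $(\tau_0,z_0)\in H^1\times\V$, $\|(\tau_0,z_0)\|_1\le M$ and $\tau_0,\theta_0\ge M^{-1}$, then there is a strong solution on $[0,T_0]$, where $T_0=T_0(M,\gamma)>0$.
\item[\rm(ii)] Two strong solutions on $[0,T]$ with the same data coincide.
\item[\rm(iii)] A strong solution on $[0,T]$ with compatible $H^3$ data belongs to $C([0,T];H^3)$.
\end{enumerate}
\end{proposition}

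\begin{proof}
Take $Z=(r,z)$ as the unknown, in the Hilbert space $X=H^2\times\V$, and set $\tau=r^mr_x$. With $r_0$ determined from $\tau_0$ by \eqref{r}, the problem is equivalent to
\begin{equation}\label{abstract}
r_t=u,\qquad z_t=A(Z)z_{xx}+F(Z),\qquad Z(0)=Z_0:=(r_0,z_0),
\end{equation}
where $A=r^{2m}\tau^{-1}\operatorname{diag}(\nu,\mu,\mu,\kappa/c_v)$. Each component of $F$ is a sum of terms $\psi$, $\psi p$ and $\psi p\,\xi_x$. Here $\psi$ is a $C^2$ function of $(r,r_x,z)$, $p$ is a component of $(r_{xx},z_x)$, and $\xi$ is a component of $z$. Let
\[
\mathcal O_K=\{Z\in X:\|Z\|_X\le K,\ \ r,r_x,\theta\ge K^{-1}\}.
\]
For $Z,\tilde Z\in\mathcal O_K$ with $z,\tilde z\in\W$, write $Y=Z-\tilde Z=(\sigma,y)$. The form of $A$ and $F$ gives
\begin{equation}\label{lip}
\begin{gathered}
\|A(Z)-A(\tilde Z)\|_\infty\le C\big(\|\sigma\|_2+\|y\|_\infty\big),\qquad\|F(Z)\|\le C\big(1+\|z_x\|_\infty\big),\\
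\|F(Z)-F(\tilde Z)\|\le C\big(1+\|z_x\|_\infty\big)\|Y\|_X+C\|y_x\|_\infty.
\end{gathered}
\end{equation}
In this proof, constants may depend on $\gamma$, $M$ and $K$.

\medskip
\noindent{\em Step 1: existence.}
Let $T\le1$, and give $E_T$ the norm $\tn{y}=\sup_{[0,T]}\|y\|_1+\|(y_t,y_{xx})\|_{L^2(0,T;L^2)}$. By \eqref{interp} and the inequality $\|\xi\|_\infty^2\le C\|\xi\|\|\xi\|_1$,
\begin{equation}\label{gain}
\sup_{[0,T]}\|y(t)-y(0)\|_\infty+\sup_{[0,T]}\Big\|\int_0^ty\,\mathrm{d}s\Big\|_2+\|y_x\|_{L^2(0,T;L^\infty)}\le CT^{1/4}\tn{y}.
\end{equation}
Put $A_0=A(Z_0)$. The operator $-A_0\partial_x^2$ with domain $\W$ is self-adjoint and nonnegative, with compact resolvent, in $L^2$ with weight $A_0^{-1}$. Expanding in its eigenfunctions and testing with $-\zeta_{xx}$, we see that
\[
\zeta_t-A_0\zeta_{xx}=f,\qquad\zeta(0)=z_0
\]
has a unique solution in $E_T$, and that $\tn{\zeta}\le C_0(\|z_0\|_1+\|f\|_{L^2(0,T;L^2)})$ with $C_0=C_0(M,\gamma)$.

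Let $\mathcal B$ be the nonempty closed set of $z\in E_T$ with $z(0)=z_0$ and $\tn{z}\le C_0(M+1)$. For $z\in\mathcal B$ put $r=r_0+\int_0^tu\,\mathrm{d}s$. If $T$ is small, \eqref{gain} shows that $Z$ stays in $\mathcal O_K$ for some $K=K(M,\gamma)$. Let $f[z]=(A(Z)-A_0)z_{xx}+F(Z)$. By \eqref{lip} and \eqref{gain},
\[
\|f[z]\|_{L^2(0,T;L^2)}\le CT^{1/4},\qquad\|f[z]-f[\tilde z]\|_{L^2(0,T;L^2)}\le CT^{1/4}\tn{z-\tilde z}
\]
for $z,\tilde z\in\mathcal B$. So for $T=T_0(M,\gamma)$ small, the map $z\mapsto\zeta$ defined by $f=f[z]$ is a contraction of $\mathcal B$ into itself. This proves (i).

\medskip
\noindent{\em Step 2: stability.}
Let $Z$ be a strong solution on $[0,T]$. Let $Z_1=(r_1,z_1)\in X$, and let $\chi$ be the indicator function of $(0,h)$. Suppose that $\tilde Z$ has the same regularity and initial value as $Z$, and solves \eqref{abstract} with $\chi(t)Z_1$ subtracted from the right-hand side. Choose $K$ so that both stay in $\mathcal O_K$. Then
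\begin{equation}\label{diff}
\sigma_t=u-\tilde u+\chi r_1,\qquad y_t-A(Z)y_{xx}=f+\chi z_1,
\end{equation}
where $f=(A(Z)-A(\tilde Z))\tilde z_{xx}+F(Z)-F(\tilde Z)$. By \eqref{lip} and \eqref{interp},
\[
\|f\|\le\beta\|Y\|_X+C\|y_x\|^{1/2}\|y_{xx}\|^{1/2},\qquad\beta:=C\big(1+\|z_{xx}\|+\|\tilde z_{xx}\|\big)\in L^2(0,T).
\]
Pair the first equation in \eqref{diff} with $\sigma$ in $H^2$, and the second with $y-y_{xx}$ in $L^2$. Since $z_1\in\V$ and $y\in\W$, we have $-\int z_1\cdot y_{xx}=\int z_{1x}\cdot y_x$. Young's inequality gives
\[
\ddt\|Y\|_X^2+c\|y_{xx}\|^2\le C\beta^2\|Y\|_X^2+2\chi\|Z_1\|_X\|Y\|_X.
\]
As $Y(0)=0$, Gronwall's lemma yields
\begin{equation}\label{stab}
\sup_{[0,T]}\|Y\|_X+\|y_{xx}\|_{L^2(0,T;L^2)}\le Ch\|Z_1\|_X,
\end{equation}
where $C$ now depends also on $\|\beta\|_{L^2(0,T)}$. Taking $Z_1=0$ proves (ii).

\medskip
\noindent{\em Step 3: regularity.}
For compatible $H^3$ data we have $z_0\in\W$ and
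\[
Z_1:=\big(u_0,\ A_0z_{0xx}+F(Z_0)\big)\in X.
\]
The delayed solution $\tilde Z(t)=Z(\max\{t-h,0\})$ satisfies the hypotheses of Step 2 with this $Z_1$. Both $K$ and $\|\beta\|_{L^2(0,T)}$ are bounded independently of $h\in(0,T)$. By \eqref{stab} and \eqref{diff}, the difference $y=z-z(\cdot-h)$ satisfies
\[
\|y\|_{L^2(h,T;H^2)}+\|y_t\|_{L^2(h,T;L^2)}\le Ch.
\]
Bounded difference quotients in $L^2$ with values in a Hilbert space give a weak derivative in the same space. Hence $z_t\in E_T$, and so
\begin{equation}\label{timereg}
z\in C([0,T];H^2),\qquad z_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{equation}

For the regularity in $x$, read \eqref{cns.b} as an ordinary differential equation for $g$:
\begin{equation}\label{ode}
g_t+\frac P\nu g=\frac1\nu\Big[\frac{u_t}{r^m}+\frac{R\theta_x}{\tau}-\frac{v^2}{r^{m+1}}+\frac{2mu\mu_x}{r}-\frac{\nu_x(r^mu)_x}{\tau}\Big].
\end{equation}
Let $k\in\{1,2\}$, and suppose that $(\tau,z)\in C([0,T];H^k\times H^{k+1})$. Then $r\in C([0,T];H^{k+1})$ and $P/\nu\in C([0,T];H^k)$. By \eqref{transport} and \eqref{timereg}, the right side of \eqref{ode} lies in $L^2(0,T;H^k)$. Since $g(0)\in H^2$, Duhamel's formula in the Banach algebra $H^k$ gives $g\in C([0,T];H^k)$, that is, $\tau\in C([0,T];H^{k+1})$.

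The supposition holds for $k=1$ by \eqref{timereg}, so $\tau\in C([0,T];H^2)$. It follows that $z_{xx}=A(Z)^{-1}(z_t-F(Z))\in C([0,T];H^1)$. Thus the supposition holds for $k=2$ as well, and (iii) follows.
\end{proof}

Now let the data be as in Theorem \ref{thm}. Enlarge $C_2$, if necessary, so that $C_2\ge1$ and \eqref{data} implies $\E(0)\le C_2$. Take $N=2C_2$ and $\epsilon_0\le\epsilon(N)$. By (i) and (ii) there is a unique strong solution on a maximal interval $[0,T^*)$. The function $\N$ is continuous there and $\N(0)\le C_2$. By Lemma \ref{lem3}, $\N(T)\le2C_2$ implies $\N(T)\le C_2$. Hence $\N\le C_2$ on $[0,T^*)$, and Lemmas \ref{lem1}--\ref{lem3} hold on this whole interval.

In particular \eqref{bounds} holds on $[0,T^*)$, and $\|(\tau,z)\|_1\le C$. So (i) can be applied at any time $t<T^*$ with the same life span, which forces $T^*=\infty$. By (iii) the solution belongs to $C([0,\infty);H^3)$. Any solution in this class (with $\tau,\theta>0$, as the equations require) is a strong solution on every $[0,T]$, so uniqueness follows from (ii).

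\subsection{Convergence decay rate}

Since $N$ is now fixed, $C_N$ is a constant of the type $C$. For $\Lambda\ge1$ put
\[
\mathcal L=\Lambda^2\HH+\Lambda\G+\|U_x\|^2+c_v\|\theta_x\|^2.
\]
By \eqref{I1}, \eqref{I2} and \eqref{I3},
\[
\mathcal L'+(c\Lambda^2-C\Lambda-C)\D+(c\Lambda-C)\|g\|^2+(c-C\Lambda c_v^{-1})\|z_{xx}\|^2\le0.
\]
By \eqref{bounds}, \eqref{poincare} and \eqref{basic},
\begin{equation}\label{equiv}
\tfrac12\|U\|^2\le\HH\le C\big\|\big(\tau-\bar\tau,U,\sqrt{c_v}(\theta-\bar\theta)\big)\big\|_1^2\le C\E.
\end{equation}
Fix $\Lambda$ so large that the coefficients of $\D$ and $\|g\|^2$ above are at least $1$, and that $\mathcal L\ge\E$. The latter is possible by \eqref{Gequiv} and \eqref{equiv}, which also give $\mathcal L\le C\E$. Then reduce $\epsilon_0$ so that the coefficient of $\|z_{xx}\|^2$ is at least $c/2$. Since $\E\le c_v(\|g\|^2+\|z_{xx}\|^2)$ by \eqref{interp}, we arrive at
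\[
\mathcal L'+\frac{c}{c_v}\,\mathcal L\le0,\qquad\text{and hence}\qquad\E(t)\le C\mathrm{e}^{-c(\gamma-1)t}.
\]
By \eqref{equiv}, this bounds the first term in \eqref{decay}. For the second, \eqref{r} gives
\[
r-\bar r=(m+1)\Big(\sum_{j=0}^mr^j\bar r^{\,m-j}\Big)^{-1}\int_0^x(\tau-\bar\tau)\,\mathrm{d}y.
\]
The sum is bounded in $H^2$ and is at least $(m+1)a^m$, so $\|r-\bar r\|_2\le C\|\tau-\bar\tau\|_1$. This proves \eqref{decay}, and with it Theorem \ref{thm}.\qed

\end{document}
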